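\documentclass[prd,twocolumn,amssymb,amsmath,nofootinbib]{revtex4}
\newcommand{\dd}{{\rm d}}
\begin{document}

\title{The Corley-Jacobson dispersion relation on general inflationary
backgrounds:\\ the largest trans-Planckian correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much a dispersion relation of Corley/Jacobson type,
with scale $M$, can change the inflationary spectra when the
background obeys only finitely many slow-roll bounds. The largest
correction is a fractional power of $H/M$, and we obtain its exact
asymptotic coefficient. For quartic dispersion, with only the first
two derivatives of the inflaton potential restricted, the exponent is
close to $2/3$ instead of the de Sitter value $2$. Averaged over a band
of wave numbers, the largest correction is close to linear in $H/M$,
and it is oscillatory. With one bounded derivative fewer, the scale $M$
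does not decouple from the scalar spectrum at all. With sufficiently
many, we prove that the familiar $(H/M)^2$ estimate holds on every
background.
\end{abstract}
\maketitle

\section{Introduction}

If inflation lasts long enough, the fluctuations observed today begin
with wavelengths shorter than the Planck length. A standard test of the
sensitivity of the predictions to this regime is to deform the
dispersion relation above a scale $M$ \cite{MB1}. Martin and
Brandenberger \cite{MB2} solved the sub-Hubble mode equation exactly in
de Sitter space for the Corley/Jacobson relation \cite{CJ}. For a
positive quartic term they found the usual spectrum, without
oscillations. It is natural to ask how far this conclusion depends on
the background.

A mode of comoving wave number $n$ and physical wave number $k=n/a$
obeys
\begin{equation}
\mu''+\Bigl(n_{\rm eff}^2-\frac{z''}{z}\Bigr)\mu=0,\qquad
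n_{\rm eff}=n\,c(X),
\label{mode}
\end{equation}
where $X=k/M$ and a prime denotes $\dd/\dd\eta$. Here $z=a$ for tensor
modes and $z=a\sqrt\gamma$ for scalar modes, with
$\gamma=-\dot H/H^2$. We allow any smooth phase velocity
$c\ge c_{\min}>0$ such that
\begin{equation}
\begin{gathered}
c^2=1+bX^\alpha+o(X^\alpha)\quad(X\to0),\\
|(X\partial_X)^jQ|\le C_j\min(1,X^\alpha)\quad(j\ge0),
\end{gathered}
\label{disp}
\end{equation}
where $Q=\dd\ln c/\dd\ln X$, $b\ne0$ and $\alpha\ge2$. The
Corley/Jacobson relation is $c^2=1+bX^2$ with $b>0$. Every positive
polynomial $1+bX^\alpha+\cdots$ is also allowed, including those with
$b<0$. The mode starts in the adiabatic vacuum as $a\to0$. Let $P$ be
the late-time limit of $n^3|\mu/z|^2$, and $P_0$ its value for
$c\equiv1$ on the same background. We study
\begin{equation}
\Delta=P/P_0-1,\qquad \sigma=H_*/M,
\end{equation}
where a star refers to the time at which $k=H$.

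Fix $0<\gamma_-<\gamma_+<1$ and $K>0$, and put $N=\ln a$. The class
${\cal B}_\ell$ consists of all smooth flat backgrounds such that, for
all real $N$,
\begin{equation}
\gamma_-\le\gamma\le\gamma_+,\qquad
\Bigl|\frac{\dd^\ell\ln\gamma}{\dd N^\ell}\Bigr|\le K .
\label{class}
\end{equation}
For ${\cal B}_0$ the second condition is omitted. By the
Landau-Kolmogorov inequality, the derivatives of order less than $\ell$
are then uniformly bounded too. The class ${\cal B}_2$ corresponds to
the textbook slow-roll conditions, since it bounds
$V_{\varphi\varphi}/H^2$ but no higher derivative of the inflaton
potential. We set
\begin{equation}
\begin{array}{lll}
\mbox{scalar, }\ell\ge2:&\nu=\ell-1,&\hat K=K/2,\\
\mbox{tensor, }\ell\ge1:&\nu=\ell+1,&\hat K=\gamma_+K,\\
\mbox{tensor, }\ell=0:&\nu=1,&\hat K=(\gamma_+-\gamma_-)/2,
\end{array}
\label{cases}
\end{equation}
and
\begin{equation}
s=\alpha+1-\gamma_+,\quad r=\frac{1-\gamma_+}{s},\quad
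\kappa=\frac{|b|\sigma^\alpha}{2s}.
\end{equation}

The purpose of this paper is to prove three statements about the limit
$\sigma\to0$. Suprema are taken over ${\cal B}_\ell$ at fixed $\sigma$.

(i) In the cases (\ref{cases}), $\sup|\Delta|=O(\sigma^\alpha)$ if
$\nu r>1$. If $\nu r\le1$ and $\ell\ge1$, both $\sup\Delta$ and
$-\inf\Delta$ equal $W[1+o(1)]$, where
\begin{equation}
W=\frac{2^{3-\nu}\hat K}{\pi s}\,\kappa^{\nu r}
\int_\kappa^\infty\frac{|\sin t|}{t^{1+\nu r}}\,\dd t .
\label{W}
\end{equation}
This is of order $\sigma^{\alpha\nu r}$ for $\nu r<1$, and of order
$\sigma^\alpha\ln(1/\sigma)$ for $\nu r=1$. For $\ell=0$,
$\sup|\Delta|$ lies between a positive constant times $W$ and
$W[1+o(1)]$.

(ii) In the cases (\ref{cases}) with $\ell\ge1$, suppose that
$(\nu+\frac12)r<1$ and $\inf(1+Q)>0$. Then the supremum of the root
mean square of $\Delta$ over one $e$-fold in $n$ is of exact order
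$\sigma^{\alpha r(\nu+1/2)}$.

(iii) For scalar modes in ${\cal B}_1$, however small $K$ is, any
positive number is a limit of $P/P_0$ along a suitable sequence of
backgrounds with $\sigma\to0$.

In Section II we derive a formula for $\Delta$ whose error is uniform
over the class. In Section III we maximize it and prove (i). In Section
IV we prove (ii) and (iii), and discuss the matching method of
Refs.~\cite{MB1,MB2}. Before that, we place these statements among
earlier results.

Adiabatic evolution has long been understood to protect the spectrum
\cite{NP}. The closest quantitative work is that of Macher and
Parentani \cite{MP}. They solved the quartic case in de Sitter space,
including $a''/a$, with the result $\Delta\simeq-5b\sigma^2/4$ (see
also Ref.~\cite{ACGK}). They found numerically that $\Delta$ scales
generically as $\sigma^\alpha$, without oscillations, and carried this
over to slow-roll inflation by substituting $H_*$ for $H$. Zhu
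{\it et al.} \cite{Zhu} treated sextic relations on slow-roll
backgrounds with a uniform approximation accurate to $0.15\%$.
Effective field theory also suggests corrections of order $\sigma^2$
\cite{KKLS}, while corrections linear in $\sigma$ arise when the state
is prescribed at the cutoff \cite{Dan}. We keep the adiabatic vacuum
throughout. To our knowledge, the largest correction over a class of
backgrounds has not been determined before.

Several ingredients are borrowed. The WKB iteration is standard
\cite{PF}, and integral formulae for the response of the spectrum to
the background go back to Stewart \cite{St}. Resonance between a mode
and a modulated background was studied in Refs.~\cite{CEL,Fl}. Rapidly
varying backgrounds are known to be sensitive to heavy fields when
their frequency reaches the heavy mass \cite{BCLH,PWZ}. The frequencies
that matter below are instead of order $(HM^2)^{1/3}\ll M$ for quartic
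dispersion. The same combination of scales gives the width of the
broadened horizon in the black hole problem \cite{CP}.

\section{WKB approximation on a general background}

We use the variables $x=n(\eta_*-\eta)$, $\tau=N_*-N$ and $y=k/H$, all
of which increase towards the past. We write
${\rm D}=\dd/\dd\tau=y\,\dd/\dd x$ and $p=1/(1-\gamma_+)$, so that
$1/r=1+\alpha p$. Since $X=\sigma e^\tau$ and $\dd y/\dd x=1-\gamma$,
we have
\begin{equation}
\dd x\le p\,\dd y,\qquad X\le\sigma y^p\quad(y\ge1).
\label{basic}
\end{equation}
Equation (\ref{mode}) becomes
\begin{equation}
\begin{gathered}
\mu_{xx}+(c^2-w/y^2)\mu=0,\\
w={\rm D}q-(1-\gamma)q+q^2,\qquad q={\rm D}\ln z .
\end{gathered}
\label{modex}
\end{equation}
For tensors $q=-1$ and $w=2-\gamma$. For scalars
$q=-1+\frac12{\rm D}\ln\gamma$. A subscript $0$ refers to $c\equiv1$,
and a subscript $+$ to the power-law background
$\gamma\equiv\gamma_+$. Implied constants depend only on $c$, $\ell$,
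$K$ and $\gamma_\pm$, unless stated otherwise.

The phase accumulated because of dispersion is
\begin{equation}
\Phi(x)=\int_0^x(c-1)\,\dd x .
\end{equation}
To estimate its effect we define $y_{\rm d}=\sigma^{-\alpha r}$ and
\begin{equation}
E=\min(1,\sigma^\alpha y^{1/r}),\quad
F=\sigma^\alpha\min(y,y_{\rm d})^{\alpha p}.
\end{equation}
For $y\ge1$, Eq.~(\ref{basic}) gives $|e^{2i\Phi}-1|=O(E)$ and
$\min(1,X^\alpha)\le E$. Also $E/y\le F$. We shall need the integrals
\begin{equation}
{\cal E}=\int_1^\infty\frac{E\,\dd y}{y^{\nu+1}},\qquad
{\cal R}=\int_1^\infty\frac{F\,\dd y}{y^{\nu+1}} .
\end{equation}
The first is of order $y_{\rm d}^{-\nu}$,
$\sigma^\alpha\ln(1/\sigma)$ or $\sigma^\alpha$ according as $\nu r$ is
less than, equal to or greater than $1$. The second satisfies
\begin{equation}
\sigma^\alpha+y_{\rm d}^{-\nu-1}\lesssim{\cal R}\lesssim
\sigma^\alpha+y_{\rm d}^{-\nu-1}\ln y_{\rm d}.
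\label{R}
\end{equation}
In particular ${\cal E}^2=O({\cal R})$, and ${\cal R}=o({\cal E})$ when
$\nu r\le1$.

We first construct an approximate solution. For a complex function
$u=cU$, and with $\lambda=1/(cy)$, the residual of the Riccati equation
for $\mu_x=iu\mu$ is
\begin{align}
\rho&=c^2-w/y^2-u^2+iu_x\nonumber\\
&=c^2\bigl[1-\lambda^2w-U^2+i\lambda({\rm D}+Q)U\bigr].
\end{align}
Because ${\rm D}\lambda=-(1-\gamma+Q)\lambda$, the formal series
$U=\sum_j\lambda^jU_j$ cancels $\rho$ if $U_0=1$ and
\begin{align}
2U_{j+1}={}&i\bigl[{\rm D}+Q-j(1-\gamma+Q)\bigr]U_j\nonumber\\
&-\sum_{m=1}^{j}U_mU_{j+1-m}-w\,\delta_{j1}.
\end{align}
Thus $U_1=iQ/2$ and
\begin{equation}
2U_2=-w+\tfrac14Q^2-\tfrac12{\rm D}Q+\tfrac12(1-\gamma)Q .
\end{equation}
By induction, $U_j$ with $j\ge2$ is a polynomial in $Q$ and its
derivatives, in $\gamma$, and in the derivatives of $\ln\gamma$ up to
order $j$ (scalars) or $j-2$ (tensors). The highest derivative allowed
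by Eq.~(\ref{class}) therefore first appears in $U_{\nu+1}$. It does so
through the single term $-\frac12(i/2)^{\nu-1}fg$, where
\begin{equation}
\begin{array}{lll}
\mbox{scalar:}&f=\frac12{\rm D}^\ell\ln\gamma,&g=1,\\[2pt]
\mbox{tensor, }\ell\ge1:&f=-\gamma{\rm D}^\ell\ln\gamma,&g=1-Q/2,\\[2pt]
\mbox{tensor, }\ell=0:&f=\bar\gamma-\gamma,&g=1-Q/2 .
\end{array}
\end{equation}
The constant $\bar\gamma\in[\gamma_-,\gamma_+]$ is arbitrary. Unless we
say otherwise it is the midpoint, so that $|f|\le\hat K$ in all cases.

We truncate the series after $\lambda^{\nu+1}U_{\nu+1}$ and delete this
one term. The remaining coefficients and their first derivatives are
then uniformly bounded. Choose a constant $Y>1$ so large that
${\rm Re}\,U\ge1/2$ for $y\ge Y$, and let $x_Y$ be the point where
$y=Y$. For $x\ge x_Y$,
\begin{gather}
\Gamma\equiv\frac{\rho}{2\,{\rm Re}\,u}
=-\frac{(i/2)^{\nu-1}fG+R_1/y}{2y^{\nu+1}},\label{Gamma}\\
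{\rm Re}\,u=c+R_2/y^2,\qquad G=c^{-\nu}g .
\end{gather}
The functions $G$, $R_1$ and $R_2$ depend smoothly on $1/c$, $1/y$,
$Q$, ${\rm D}Q,\dots$, and on bounded background quantities. Hence they
are bounded, and by Eq.~(\ref{disp}) they differ from their values at
$c\equiv1$ by $O(\min(1,X^\alpha))$. Note that $G_0=1$.

We choose the primitive of ${\rm Re}\,u$ to be
\begin{equation}
S=x+\Phi+\int_{x_Y}^x\frac{R_2}{y^2}\dd x
-\int_{x_Y}^\infty\frac{R_{2,0}}{y^2}\dd x .
\end{equation}
Integrating the bound on $R_2-R_{2,0}$ separately below and above
$y_{\rm d}$, and using $\alpha p>1$, gives
\begin{equation}
S_0=x+O(1/y),\qquad S-S_0=\Phi+O(F).
\label{S}
\end{equation}

Now let $v=(2\,{\rm Re}\,u)^{-1/2}e^{iS}$, and define $\Psi=(A,B)^T$ by
$\mu=Av+Bv^*$ and $\mu_x=iuAv-iu^*Bv^*$. One has
$v_x=(iu-{\rm Im}\,\Gamma)v$, and Eq.~(\ref{modex}) is exactly
equivalent to
\begin{equation}
\Psi_x={\cal M}\Psi,\quad
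{\cal M}=i\begin{pmatrix}{\rm Re}\,\Gamma&\Gamma^*e^{-2iS}\\
-\Gamma e^{2iS}&-{\rm Re}\,\Gamma\end{pmatrix}.
\end{equation}
Since ${\cal M}=O(y^{-\nu-1})$ is integrable, there is a unique
solution with $\Psi\to(1,0)^T$ as $x\to\infty$. This is the adiabatic
vacuum, and it satisfies $\Psi=(1,0)^T+O(y^{-\nu})$. Equations
(\ref{Gamma}) and (\ref{S}) give
${\cal M}-{\cal M}_0=O(y^{-\nu-1}E)$ and
\begin{equation}
({\cal M}-{\cal M}_0)_{21}
=\frac{(i/2)^\nu f\,(Ge^{2i\Phi}-1)e^{2ix}+O(F)}{y^{\nu+1}} .
\label{M21}
\end{equation}

Let ${\cal T}=1+O(y^{-\nu})$ be the fundamental matrix of
${\cal M}_0$ that tends to the identity at infinity. Then
$({\cal T}^{-1}\Psi)_x={\cal T}^{-1}({\cal M}-{\cal M}_0)\Psi$. Since
$y^{-\nu}E\le F$, the value of ${\cal T}^{-1}\Psi$ at $x_Y$ is
\begin{equation}
\binom10-\int_{x_Y}^\infty({\cal M}-{\cal M}_0)\binom10\dd x
+O({\cal R}).
\label{duhamel}
\end{equation}
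At $x_Y$, both $u-u_0$ and $S-S_0$ are $O(\sigma^\alpha)$. Hence
Eq.~(\ref{duhamel}) also gives the coefficients $({\cal A},{\cal B})$
at that point in
\begin{equation}
(\mu,\mu_x)={\cal A}\,(\mu_0,\mu_{0x})+{\cal B}\,(\mu_0,\mu_{0x})^* .
\end{equation}

It remains to cross the Hubble radius. Normalize $z$ to $1$ at $x_Y$.
The function $\zeta=\mu_0/z$ obeys $(z^2\zeta_x)_x=-z^2\zeta$. The
remaining range of $x$ has length at most $pY$, and $z^2$ at an earlier
time is at most $\gamma_+/\gamma_-$ times $z^2$ at a later time. By
Gronwall's inequality, $\zeta$ and $\zeta_x$ are uniformly bounded, so
$\zeta$ has a late-time limit. This limit is not zero. Indeed,
${\rm Re}\,\zeta$ and ${\rm Im}\,\zeta$ span all real solutions, and
the solution with data $(1,0)$ at a sufficiently late time has a
nonzero limit. We may therefore define
$e^{i\chi}=\lim\mu_0^*/\mu_0$.

For $x<x_Y$, the coefficients $({\cal A},{\cal B})$ obey a linear
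system whose matrix is of order
$|c^2-1||\mu_0|^2=O(\sigma^\alpha e^{(\alpha-2)\tau})$. As
$\alpha\ge2$, they change by only $O(\sigma^\alpha)$. At late times,
$P/P_0=|{\cal A}+{\cal B}e^{i\chi}|^2$ with
$|{\cal A}-1|+|{\cal B}|=O({\cal E})$, and the Wronskian gives
$|{\cal A}|^2=1+|{\cal B}|^2$. Consequently
$\Delta=2\,{\rm Re}({\cal B}e^{i\chi})+O({\cal E}^2)$. We insert
Eqs.~(\ref{M21}) and (\ref{duhamel}), and extend the integral to $x=0$
at a cost $O(\sigma^\alpha)$. With $e^{i\vartheta}=-i^\nu e^{i\chi}$,
the result is
\begin{widetext}
\begin{equation}
\Delta=2^{1-\nu}\,{\rm Re}\biggl[e^{i\vartheta}\int_0^\infty
\frac{f}{y^{\nu+1}}\bigl(Ge^{2i\Phi}-1\bigr)e^{2ix}\,\dd x\biggr]
+O({\cal R}).
\label{master}
\end{equation}
\end{widetext}
In particular $\Delta=O({\cal E})$, which proves statement (i) for
$\nu r>1$.

We shall also use a continuity property. If $\gamma\to\gamma_+$
uniformly on bounded ranges of $\tau$, along a sequence in
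${\cal B}_\ell$, then $\vartheta\to\vartheta_+$. To see this, note that
at any large $y=Y_1$ the data of $\mu_0$ are
$(1,i)e^{ix}/\sqrt2+O(1/Y_1)$, and $z_x/z=O(1/Y_1)$. The coefficients
of the equation for $\zeta$ converge on bounded ranges of $\tau$, and
the final stretch $y\le y_1$ changes $\zeta$ by $O(y_1)$. Passing to
the limit along the sequence, and then taking $y_1\to0$ and
$Y_1\to\infty$, proves the claim.

\section{The extremal models}

We now assume $\nu r\le1$, so that $W$ is of order ${\cal E}$. Fix a
large number $L$. The range $y>Ly_{\rm d}$ contributes
$O((Ly_{\rm d})^{-\nu})$ to Eq.~(\ref{master}). In the remaining range
$X\to0$ and $G=1+O(F)$, with constants that now depend on $L$. Up to
$o(W)$, this range contributes
\begin{equation}
-2^{2-\nu}\int_{1\le y\le Ly_{\rm d}}
\frac{f\sin\Phi}{y^{\nu+1}}\,\sin\theta\,\dd x,
\label{real}
\end{equation}
where $\theta=2x+\Phi+\vartheta$.

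The phase $\theta$ is fast and can be averaged. Indeed, integration by
parts shows that a bounded periodic function of $\theta$, multiplied by
an amplitude $m(x)$, may be replaced by its mean. The error is
controlled by the supremum and the total variation of $m/\theta_x$. For
$m=y^{-\nu-1}|\sin\Phi|$, the derivative of $m/\theta_x$ is
$O(y^{-\nu-2}E)$, so the error is $O({\cal R})$. The mean of
$|\sin\theta|$ is $2/\pi$. Thus the modulus of (\ref{real}) is at most
\begin{equation}
\frac{2^{3-\nu}\hat K}{\pi}\int_{1\le y\le Ly_{\rm d}}
\frac{|\sin\Phi|}{y^{\nu+1}}\,\dd x+o(W).
\label{averaged}
\end{equation}

This integral still depends on the background through $y$ and $\Phi$.
To maximize it, introduce
\begin{equation}
\hat\Phi=\kappa\Bigl(1+s\int_0^xe^{\alpha\tau}\dd x\Bigr).
\end{equation}
By Eq.~(\ref{disp}),
$\Phi={\rm sgn}(b)\hat\Phi\,[1+o(1)]+O(\sigma^\alpha)$ in the range of
integration. Replacing $\Phi$ by $\hat\Phi$ in Eq.~(\ref{averaged})
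therefore costs $o(W)$. Now
\begin{equation}
(e^{\alpha\tau}y)_x=(\alpha+1-\gamma)e^{\alpha\tau}
\ge s\,e^{\alpha\tau},
\end{equation}
so that $\hat\Phi\le\kappa e^{\alpha\tau}y\le\kappa y^{1/r}$. Together
with $\hat\Phi_x=\kappa se^{\alpha\tau}$, this gives
\begin{equation}
\frac{\dd x}{y}\le\frac{\dd\hat\Phi}{s\hat\Phi},\qquad
\frac1{y^\nu}\le\Bigl(\frac{\kappa}{\hat\Phi}\Bigr)^{\nu r}.
\label{compare}
\end{equation}
Both are equalities when $\gamma\equiv\gamma_+$. It follows that
(\ref{averaged}) is at most $W+o(W)$. Letting $\sigma\to0$ and then
$L\to\infty$ proves the upper bounds in (i).

Let us show that the bound is attained when $\ell\ge1$. We need
$\gamma$ to stay close to $\gamma_+$, while $f$ approximates a square
wave in phase with the integrand. Put
\begin{gather}
y_+=1+x/p,\qquad\hat\Phi_+=\kappa y_+^{1/r},\qquad
\Lambda=\ln(1/\sigma),\nonumber\\
\theta_+=2x+{\rm sgn}(b)\hat\Phi_++\vartheta_+ .
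\end{gather}
Given $\delta>0$, choose the following smooth functions, independent of
$\sigma$. The function $h$ is $2\pi$-periodic, with $|h^{(\ell)}|\le1$,
and the mean of $h^{(\ell)}(t)\sin t$ exceeds $(1-\delta)2/\pi$. The
function $\psi_1$ has compact support and $|\psi_1|\le1$. It equals $1$
on $[0,1]$, and lies within $\delta$ of ${\rm sgn}\sin t$ in
$L^1([1,\infty),t^{-1-\nu r}\dd t)$. The function
$\psi_2\ge|\psi_1|$ has compact support. Finally, $\psi_3(t)$ increases
from $0$ for $t\le1$ to $1$ for $t\ge2$.

We take $\gamma=\gamma_+$ for $x\le0$, and for $x>0$ we set
\begin{widetext}
\begin{equation}
\ln\frac{\gamma}{\gamma_+}=\frac{(1-\delta)K}{(2y_+)^\ell}\,
\psi_3\Bigl(\frac{y_+}{\Lambda}\Bigr)
\Bigl[\pm\psi_1(\hat\Phi_+)\,h(\theta_+)
-\psi_2(\hat\Phi_+)\max|h|\Bigr].
\label{extremal}
\end{equation}
\end{widetext}
The background is recovered from $\dd y=(1-\gamma)\dd x$ and
$\dd\tau=\dd x/y$.

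By construction $0\le\gamma_+-\gamma=O(y_+^{-\ell})$, and the
perturbation is supported in $\Lambda\le y_+\le Ly_{\rm d}$ for some
fixed $L$. There $y-y_+=O(\ln(y_+/\Lambda))$. Hence $y/y_+-1$,
$\tau-\tau_+$ and $\hat\Phi/\hat\Phi_+-1$ are all $O(1/\Lambda)$. When
${\rm D}^\ell=(y\partial_x)^\ell$ acts on Eq.~(\ref{extremal}), every
derivative that does not fall on the term $2x$ in $\theta_+$ costs at
least a factor $1/y_+$. Therefore
\begin{equation}
{\rm D}^\ell\ln\gamma=\pm(1-\delta)K\psi_1\psi_3\,
h^{(\ell)}(\theta_+)+O(1/\Lambda),
\end{equation}
and the background belongs to ${\cal B}_\ell$ for small $\sigma$.

The continuity property gives $\vartheta\to\vartheta_+$. In
Eq.~(\ref{real}) we may thus replace $y$, $\Phi$ and $\theta$ by $y_+$,
${\rm sgn}(b)\hat\Phi_+$ and $\theta_+$, at a cost $o(W)$. There is no
tail, since $f$ vanishes at large $y$. The range $y_+\le2\Lambda$ also
contributes $o(W)$, because its weight is
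$O(\sigma^\alpha\Lambda^{1/r-\nu})$ for $\nu r<1$ and
$O(\sigma^\alpha\ln\Lambda)$ for $\nu r=1$. Averaging over $\theta_+$
and using the equalities in Eq.~(\ref{compare}), we find
$|\Delta|\ge[1-O(\delta)-o(1)]W$. Both signs of $\Delta$ occur,
according to the sign in Eq.~(\ref{extremal}). Since $\delta$ is
arbitrary, this proves (i) for $\ell\ge1$.

For $\ell=0$ we choose $\bar\gamma=\gamma_+$ and
\begin{equation}
\gamma=\gamma_+-\hat K\psi(x/y_{\rm d})
\bigl[1+\sin(2x+\vartheta_+)\bigr].
\end{equation}
Here $0\le\psi\le1$ is a bump supported in $[\delta,2\delta]$. For
small fixed $\delta$, $\Phi$ has constant sign on the support, and
$|\Phi|$ lies between a positive constant and $1$. Averaging
Eq.~(\ref{real}) gives
\begin{equation}
\Delta=-\hat K\int\frac{\psi\sin\Phi\cos\Phi}{y^2}\,\dd x
+o(1/y_{\rm d}),
\end{equation}
which is of order $1/y_{\rm d}$, as is $W$. This completes the proof of
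(i).

Let us apply the result to the Corley/Jacobson relation. For scalar
modes in ${\cal B}_2$ we have $\nu=1$, and the exponent of $\sigma$ is
$2(1-\gamma_+)/(3-\gamma_+)$. The Fourier series of $|\sin t|$ gives
\begin{equation}
\int_0^\infty\frac{|\sin t|}{t^{4/3}}\dd t
=\frac{6\sqrt3}{\pi}\,\Gamma(\tfrac23)
\sum_{j\ge1}\frac{(2j)^{1/3}}{4j^2-1}\simeq3.51,
\end{equation}
where $\Gamma$ now denotes Euler's function. For small $\gamma_+$,
therefore,
\begin{equation}
W\simeq0.41\,K\,b^{1/3}(H_*/M)^{2/3}.
\label{number}
\end{equation}
With $b=1$, $K=0.1$ and $\sigma=10^{-5}$, this leading term is about
$2\times10^{-5}$. The de Sitter correction is about $10^{-10}$ in
magnitude. Each further bounded derivative adds approximately $2/3$ to
the exponent. For $\gamma_+<1/3$, the uniform estimate $O(\sigma^2)$
holds precisely when $\ell\ge5$ for scalars and $\ell\ge3$ for tensors.

These backgrounds need no exotic matter. Any smooth $\gamma(N)>0$ is
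realized by a canonical inflaton with
$\dd\varphi/\dd N=\sqrt{2\gamma}\,M_{\rm Pl}$ and
$V=(3-\gamma)H^2M_{\rm Pl}^2$. With
$\epsilon_2=\dd\ln\gamma/\dd N$, one then has
\begin{equation}
\frac{V_{\varphi\varphi}}{H^2}=6\gamma-2\gamma^2
-\frac{3-5\gamma}{2}\epsilon_2-\frac{\epsilon_2^2}{4}
-\frac12\frac{\dd\epsilon_2}{\dd N}.
\end{equation}
In Eq.~(\ref{extremal}) with $\ell=2$ we have $\epsilon_2\to0$, so
$|V_{\varphi\varphi}|/H^2\le6\gamma_++K/2+o(1)$. For small $\gamma_+$
and $K$, the two usual slow-roll conditions thus hold at all times. The
third derivative of $V$ is large, which is why there is no conflict
with Ref.~\cite{MP}.

\section{Consequences for oscillations and for the matching method}

The background (\ref{extremal}) is tuned to a single wave number. We
now ask how large $\Delta$ can be over a whole band $n=n_0e^t$,
$0\le t\le1$, under the assumptions of (ii). Let $\sigma$, $x$, $y$ and
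$\tau$ refer to $n_0$. The value of $H_*$ changes by a bounded factor
across the band, and a bounded shift of the lower limits of integration
costs $O(\sigma^\alpha)$. Equation (\ref{master}) therefore gives
$|\Delta(n)|\lesssim|I(t)|+{\cal R}$, where
\begin{equation}
\begin{gathered}
I(t)=\int_0^\infty\frac{f}{y^{\nu+1}}
\bigl(Ge^{2i\Phi}-1\bigr)e^{2ie^tx}\dd x,\\
\Phi(t,x)=e^t\int_0^x\bigl[c(\sigma e^{\tau+t})-1\bigr]\dd x .
\end{gathered}
\end{equation}
Here $G$ is evaluated at $X=\sigma e^{\tau+t}$, and $f$ does not depend
on $t$.

We use the standard $L^2$ argument for oscillatory integrals
\cite{Ho}. For $y\le y_{\rm d}$ we regard $Ge^{2i\Phi}-1$ as part of
the amplitude. For $y>y_{\rm d}$ we treat its two terms separately.
Each of the three pieces has an amplitude which, with its first two
$t$-derivatives, is $O(m)$, where $m=y^{-\nu-1}E$. Its phase is either
$2e^t\int_0^xc\,\dd x$ or the same expression with $c\equiv1$.

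The difference of the phases at $x>x'$ has $t$-derivative
\begin{equation}
2e^t\int_{x'}^xc\,(1+Q)\,\dd x\gtrsim\int_{x'}^xc\,\dd x
\gtrsim x-x',
\end{equation}
and its next two derivatives are $O(\int_{x'}^xc\,\dd x)$. We integrate
the squared modulus of each piece against a smooth cutoff in $t$, and
integrate by parts twice in $t$. This gives
\begin{align}
\int_0^1|I|^2\dd t&\lesssim\iint
\frac{m(x)m(x')}{(1+|x-x'|)^2}\,\dd x\,\dd x'\nonumber\\
&\lesssim\int m^2\dd x\lesssim y_{\rm d}^{-2\nu-1}.
\end{align}
The last step uses $(\nu+\frac12)r<1$, which also ensures that
${\cal R}=o(y_{\rm d}^{-\nu-1/2})$. This is the upper bound in (ii).

It is attained by a periodic modulation,
\begin{equation}
\ln(\gamma/\gamma_+)=K\Omega^{-\ell}(\cos\Omega N-1),
\label{periodic}
\end{equation}
with $\Omega/y_{\rm d}$ fixed. This background lies in ${\cal B}_\ell$
for small $\sigma$, and
$f=\hat K\cos(\Omega N+{\rm const})+O(1/\Omega)$. We return to the
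variables of the mode $n$ and write Eq.~(\ref{master}) as an integral
over $\tau$. The phase $2x-\Omega\tau$ is stationary at the point
$\tau_\Omega$ where $y=\Omega/2$. Its second derivative is
$2(1-\gamma)y$ and its third is $O(y)$.

Fix $T$ so that $c_{\min}y\ge\Omega$ for $\tau\ge\tau_\Omega+T$. In
that range the phases $2x\pm\Omega\tau$ and $2x+2\Phi\pm\Omega\tau$
have derivatives at least $y$ and $cy$, respectively. Their second
derivatives are $O(y)$ and $O(cy)$. One integration by parts bounds
their contributions by $O(y_{\rm d}^{-\nu-1})$. For
$\tau\le\tau_\Omega+T$, the amplitude $y^{-\nu}(Ge^{2i\Phi}-1)$ and its
derivative are $O(y^{-\nu}E)$. Integration by parts then gives the same
bound for the phase $2x+\Omega\tau$, and for $2x-\Omega\tau$ outside a
fixed neighborhood of $\tau_\Omega$. The stationary phase formula in
that neighborhood yields
\begin{equation}
\Delta(n)=\frac{\hat K}{\Omega^{\nu+1/2}}
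\Bigl[\sqrt{8\pi p}\,\sin\Phi_\Omega\cos\Xi+o(1)\Bigr].
\label{osc}
\end{equation}
Here $\Phi_\Omega=\kappa(\Omega/2)^{1/r}$, with $\kappa$ evaluated for
the mode $n$, and
\begin{equation}
\Xi=(2x+\Omega N)_{\tau_\Omega}+{\rm sgn}(b)\Phi_\Omega+{\rm const}.
\end{equation}
We have used $\vartheta\to\vartheta_+$, and
$y=e^{\tau/p}[1+o(1)]$ for $\tau\le\tau_\Omega$.

By stationarity, the first term of $\Xi$ has derivative
$2x(\tau_\Omega)+O(1)=p\,\Omega[1+o(1)]$ with respect to $\ln n$.
Meanwhile $\Phi_\Omega$ tends to a positive multiple of
$(n/n_0)^{-\alpha p\gamma_+}$. Thus $\cos^2\Xi$ averages to $1/2$,
while $\sin^2\Phi_\Omega$ has a positive mean over the band. This
proves (ii).

For the Corley/Jacobson relation with $\nu=1$, the exponent in (ii) is
$3(1-\gamma_+)/(3-\gamma_+)$, which is close to $1$. So even for $b>0$,
and in the adiabatic vacuum, the correction can oscillate with an
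amplitude nearly linear in $H/M$. The spectrum $P_0$ already oscillates
on the background (\ref{periodic}) \cite{Fl}. Equation (\ref{osc})
describes a shift in the phase of that oscillation by $2\Phi_\Omega$,
which is approximately $b\sigma^2\Omega^3/24$ for small $\gamma_+$.

We turn to (iii). Let $\Phi_+$ be the exact phase $\Phi$ on the
power-law background, and define $\tau_1$ by
$e^{\tau_1/p}=\Lambda y_{\rm d}$. Choose a constant $0<K'<K$, a phase
$\phi$ and a fixed smooth bump $0\le\psi\le1$. Set
\begin{equation}
\ln\frac{\gamma}{\gamma_+}=\frac{K'\psi(\tau_+-\tau_1)}{2y_+}
\bigl[\cos(2x+2\Phi_++\phi)-1\bigr].
\label{nodec}
\end{equation}
In the window where $\psi\ne0$, we have
$X^\alpha=O(\Lambda^{\alpha p}/y_{\rm d})\to0$. Also $y-y_+=O(1)$,
$\tau-\tau_+=O(1/y)$ and $\Phi-\Phi_+=O(X^\alpha)$. Writing
$\Sigma=x+\Phi$, we obtain
\begin{equation}
{\rm D}\ln\gamma=-K'\psi\sin(2\Sigma+\phi)+o(1).
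\end{equation}
The background therefore belongs to ${\cal B}_1$ for small $\sigma$.

In the window we define new amplitudes by
\begin{equation}
\begin{aligned}
\mu&=(2c)^{-1/2}(Ae^{i\Sigma}+Be^{-i\Sigma}),\\
z(\mu/z)_x&=i(c/2)^{1/2}(Ae^{i\Sigma}-Be^{-i\Sigma}).
\end{aligned}
\end{equation}
The mode equation is then exactly
\begin{equation}
{\rm D}A=Je^{-2i\Sigma}B,\quad{\rm D}B=Je^{2i\Sigma}A,
\end{equation}
with $J=q+Q/2$. The background is a power law on both sides of the
window, so Section II applies there. In particular, the mode enters the
window with $(A,B)\to(1,0)$, up to an overall phase.

As a function of $\tau-\tau_1$, the coefficient $Je^{2i\Sigma}$ is
bounded and converges weakly to $-iK'\psi e^{-i\phi}/4$. For a linear
system on a bounded interval, this implies uniform convergence of the
solutions. Indeed they are equicontinuous, and every limit point solves
the limiting integral equation. The mode thus leaves the window with
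\begin{equation}
(A,B)\to(\cosh\varrho,\;ie^{-i\phi}\sinh\varrho),\quad
\varrho=\frac{K'}4\!\int\!\psi\,\dd\tau .
\end{equation}

For $c\equiv1$ on the same background, the coefficient is $qe^{2ix}$.
This converges weakly to zero. The reason is that
$|{\rm D}\Phi_+|$ is of order $\Lambda^{1/r}\to\infty$, while
${\rm D}^2\Phi_+=O(|{\rm D}\Phi_+|)$, so the modulation is off
resonance. The unmodified mode therefore leaves the window unexcited.

After the window, Section II shows that the solution with data
$(A,B)=(1,0)$ becomes the unmodified power-law vacuum mode at late
times, up to $o(1)$. Its complex conjugate has data $(0,1)$. Hence
\begin{equation}
P/P_0\to\bigl|\cosh\varrho+ie^{i(\chi_+-\phi)}\sinh\varrho\bigr|^2 .
\end{equation}
Suitable choices of $\phi$ give $e^{2\varrho}$ and $e^{-2\varrho}$, and
$\varrho\ge0$ is arbitrary because the support of $\psi$ can be as long
as we wish. This proves (iii).

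These examples also delimit the piecewise method of
Refs.~\cite{MB1,MB2}. That method takes the dispersion relation to be
linear throughout the intermediate region $H\ll k\ll M$. The
backgrounds (\ref{extremal}) and (\ref{nodec}) depart from a power law
only within this region, so the method misses their effect wherever the
matching is performed near $k\sim M$. The frequency is indeed almost
linear there, but its integral $\Phi$ is not small. Moreover, the
adiabaticity parameter of the dispersion relation,
$|n_{\rm eff}'|/n_{\rm eff}^2=|Q|/(cy)$, is $O(\sigma^{1/p})$ for all
$y\ge1$ in every example. On a general background, the phase $\Phi$ can
be neglected only for $y\ll y_{\rm d}$. For quartic dispersion and
small $\gamma_+$, this means $k\ll(HM^2)^{1/3}$.

\section{Conclusion}

We have extended the robustness result of Ref.~\cite{MB2} from de
Sitter space to all inflationary backgrounds obeying
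Eq.~(\ref{class}), and found where it fails: (i) the largest correction
is given by Eq.~(\ref{W}), unless enough derivatives of the background
are bounded, in which case it is $O((H/M)^\alpha)$; (ii) a periodic
modulation attains the largest order of the band-averaged correction,
and makes the correction oscillate; (iii) bounds on $\gamma$ and
$\epsilon_2$ alone do not make the scalar spectrum insensitive to the
dispersion relation.

The analysis concerns the linear equation (\ref{mode}), and does not
address interactions or back-reaction. The extremal backgrounds depend
on $H/M$ and vary rapidly on the Hubble time scale, and we do not claim
that they are typical or that their signatures are observable. For
$\ell=0$, and for the band average, we have determined the exact
exponent but not the optimal coefficient. The results show that
adiabaticity of the dispersion relation and the separation $H\ll M$ do
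not by themselves fix the size of trans-Planckian corrections. One must
also know how smooth the background is on the time scale
$(HM^2)^{-1/3}$.

\end{document}
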